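\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{weyl}{Weyl's inequality}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Intersective polynomials and the primes: a short direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\^e proved that if a nonconstant $h\in\Z[x]$ has a root modulo every positive integer, then every set of positive upper relative density in the primes, or in the Chen primes, contains two distinct elements differing by a value of $h$. We give a two-page proof from Weyl's inequality. It uses no transference principle, density increment or major arc asymptotics, and it assumes no form of the Furstenberg--S\'ark\"ozy theorem.
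\end{abstract}

\maketitle

\section{Introduction}

A nonconstant polynomial $h\in\Z[x]$ is \emph{intersective} if it has a root modulo every positive integer. As in \cite{GTchen,Le}, a \emph{Chen prime} is a prime $p$ such that $p+2$ is prime or is a product of two primes exceeding $p^{3/11}$. We reprove the two main results of \cite{Le}, which are Theorems 4 and 6 of its arXiv version.

\begin{theorem}[L\^e]\label{thm:le}
Let $h$ be intersective, and let $\mathcal A$ be a subset of positive upper relative density of the primes, or of the Chen primes. Then $p_1-p_2=h(n)$ for some distinct $p_1,p_2\in\mathcal A$ and some $n\in\Z$.
\end{theorem}

\subsection*{Known proofs}
There have been two routes to Theorem \ref{thm:le}.

The first is transference. L\^e starts from Lucier's theorem for dense sets of integers \cite{Lucier}, which is a density increment over a family of auxiliary polynomials, and makes it uniform in a parameter. He then transfers it to the primes. That step needs the enveloping sieve and restriction theorem of Green and Tao \cite{GTchen}, a Bohr set decomposition, and a mean value estimate from Waring's problem.

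The second route is to show that \emph{every} subset of $\{1,\dots,N\}$ with no nonzero difference in $h(\Z)$ is sparser than the primes and the Chen primes. For general $h$ this was first done by Rice \cite{Rice}. He bounded the density by $O((\log N)^{-c\log\log\log\log N})$, using the double iteration of Pintz, Steiger and Szemer\'edi and sieved exponential sums. Arala \cite{Arala} improved the bound. Adajar et al.\ \cite{Adajar} reached $\exp(-c(\log N)^{\mu})$ for every $\mu<1/2$, using the level-$d$ inequality of Green and Sawhney \cite{GS}. A recent preprint of OpenAI \cite{OAI} claims a power saving. For squares (Fan and Lott; see \cite[\S1]{FLMMR}) and for cubes \cite{FLMMR}, sufficiently strong bounds have also been obtained from cosine polynomials whose negative part is extremely small.

\subsection*{What is new}
Our proof needs neither transference nor a strong bound for arbitrary sets. We take a plain average $T(\alpha)$ of cosines $\cos(2\pi\alpha h(n))$ with $T\ge-\varepsilon$, where $\varepsilon$ is merely a small constant. The classical argument of Kamae and Mend\`es France \cite{KMF} then handles only sets of density at least about $\varepsilon$. However, by Weyl's inequality, $T$ is appreciably negative only near rationals whose denominators have small prime factors. By Cauchy--Schwarz, an exponential sum over \emph{any} set of large primes has at most about $1/\log N$ of its $L^2$ mass there. This gain cancels the sparseness of the primes.

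The argument uses only the following property. For $t\in\{1,2\}$, call $A\subseteq\{1,\dots,N\}$ \emph{$t$-sifted} if it misses at least $t$ residue classes modulo each odd prime $p\le N^{1/10}$. Let $R(A)$ be the number of pairs $(a,a')\in A^2$ with $a\ne a'$ and $a-a'\in h(\Z)$.

\begin{theorem}\label{thm:main}
Let $h$ be intersective of degree $k$. There are $c,N_0>0$, depending only on $h$, with the following property. Let $N\ge N_0$, $t\in\{1,2\}$ and $(\log N)^{-c}\le\delta\le1$. If $A\subseteq\{1,\dots,N\}$ is $t$-sifted and $|A|\ge\delta N/(\log N)^t$, then
\[
R(A)\ge\kappa\,N^{1/k-1}|A|^2,
\]
where $\kappa>0$ depends only on $h$ and $\delta$.
\end{theorem}

This gives Theorem \ref{thm:le} and also both supplements to it in \cite{Le}. It recovers the count of $\gg N^{1+1/k}/(\log N)^2$ pairs of primes. It also allows relative density $(\log N)^{-c}$, where \cite{Le} needs roughly a negative power of $\log\log\log N$. The density bounds of the second route remain much stronger; the contribution here is the simplicity of the proof.

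Each of our two lemmas builds on a known idea. Averaging cosine sums over nested progressions is a standard device for van der Corput sets \cite{KMF,NS}, and a similar pigeonholing over moduli and lengths appears in \cite{LM}. Lemma \ref{lem:sieve} is a variant of the large sieve for primes. Deriving such bounds from Montgomery's inequality \cite{Mont} is a technique that Helfgott \cite[\S5.1]{Helf} attributes to Heath-Brown; see also Ramar\'e and Ruzsa \cite{RR}. To my knowledge, combining the two ideas to prove Theorem \ref{thm:le} is new. Both lemmas, including Montgomery's inequality, are proved in full.

\subsection*{What is assumed}
Write $\T=\R/\Z$ and $e(\theta)=e^{2\pi i\theta}$, and let $\|\theta\|$ be the distance from $\theta$ to $\Z$. We often use $\|m\theta\|\le|m|\,\|\theta\|$ for $m\in\Z$. The only exponential sum estimate we quote is the following standard one. See \cite[Proposition 4.3]{GTnil}, or \cite[Lemma 3.1]{MS} for this form.

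\begin{weyl}
For each $k\ge1$ there is an integer $C=C(k)\ge1$ with the following property. Let $X\ge1$ be an integer, $0<\tau<1/2$ and $\theta_0,\dots,\theta_k\in\R$. If
\[
\Big|\frac1X\sum_{x=1}^X e(\theta_0+\theta_1x+\dots+\theta_kx^k)\Big|\ge\tau,
\]
then there is an integer $1\le q\le\tau^{-C}$ with $\|q\theta_i\|\le\tau^{-C}X^{-i}$ for $1\le i\le k$.
\end{weyl}

We also use Mertens' estimate $\prod_{p\le y}(1-1/p)^{-1}\asymp\log y$ for $y\ge2$. Finally, to pass from Theorem \ref{thm:main} to Theorem \ref{thm:le}, we need the sizes of the ambient sets. Up to a large $N$ there are $\gg N/\log N$ primes (Chebyshev) and $\gg N/(\log N)^2$ Chen primes (Chen's theorem, as quoted in \cite[Theorem 5]{Le}).

\section{A cosine polynomial that is almost nonnegative}\label{sec:T}

Let $h$ be intersective, with degree $k$ and leading coefficient $b$, and let $C=C(k)$. Let $K$ and $N$ be integers, both large in terms of $h$, with $K^{C+3}\le\log N$. Put
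\[
Q=K^C,\qquad W=Q!,\qquad D=|b|\,W^{kK}.
\]
As $K$ is large, $D$ has no prime factor exceeding $Q$. Choose $0\le r<WD$ with $WD\mid h(r)$. This is the only use of intersectivity. For $1\le j\le K$ define
\[
X_j=\Big\lfloor\frac{N^{1/k}}{W^{2j}}\Big\rfloor,\qquad
S_j(\alpha)=\frac1{X_j}\sum_{x=1}^{X_j}e\big(\alpha h(r+W^jx)\big),
\]
and set
\[
T(\alpha)=\frac1K\sum_{j=1}^K\Re S_j(\alpha).
\]

We have $\log(WD)\ll_h KQ\log Q\ll_h K^{C+2}=o(\log N)$. Hence, uniformly in $K$,
\begin{equation}\label{eq:sizes}
W^K,\ D,\ r,\ |h(r)|\le N^{o(1)}\qquad\text{and}\qquad X_j=N^{1/k-o(1)}.
\end{equation}
So every argument $n=r+W^jx$ occurring in $T$ satisfies $W\le n\le2N^{1/k}/W$. Since $W$ is large in terms of $h$, it follows that
\begin{equation}\label{eq:range}
0<|h(r+W^jx)|\le N\qquad(1\le j\le K,\ 1\le x\le X_j).
\end{equation}

\begin{lemma}\label{lem:T}
The function $T$ has the following properties.
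\begin{enumerate}
\item[(a)] If $|\alpha|\le1/(6N)$, then $T(\alpha)\ge1/2$.
\item[(b)] If $0<\tau<1/2$ and $|T(\alpha)|\ge\tau$, then $\|qD\alpha\|\le\tau^{-C}N^{-1/2}$ for some integer $1\le q\le\tau^{-C}$.
\item[(c)] $T(\alpha)\ge-2/K$ for every $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:range}, $T(\alpha)$ is an average of cosines of angles in $[-\pi/3,\pi/3]$.

(b) Write $h(r+x)=\sum_{i=0}^kb_ix^i$, so that $b_0=h(r)$ and $b_k=b$. Some $j$ has $|S_j(\alpha)|\ge\tau$. For any such $j$, Weyl's inequality gives $1\le q\le\tau^{-C}$ with
\begin{equation}\label{eq:weyl}
\|q\alpha b_iW^{ij}\|\le\tau^{-C}X_j^{-i}\qquad(1\le i\le k).
\end{equation}
Take $i=k$. Since $bW^{kj}$ divides $D$, we get from \eqref{eq:sizes} that
\begin{equation}\label{eq:top}
\|qD\alpha\|\le D\tau^{-C}X_j^{-k}\le\tau^{-C}N^{-1/2}.
\end{equation}

(c) We show that once one of the sums is large, all later sums have nonnegative real part. Let $j$ be the least index with $|S_j(\alpha)|\ge1/K$; if there is none, (c) is clear. Then \eqref{eq:weyl} and \eqref{eq:top} hold with $\tau=1/K$. Thus $q\le Q$, and so $q\mid W$.

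Let $j<m\le K$ and $1\le x\le X_m$. The integer $W^{m-j}x$ is a multiple of $q$. It is at most $X_j/W$, because $W^{2(m-j)}X_m\le X_j$. So \eqref{eq:weyl} gives
\[
\|\alpha b_i(W^mx)^i\|\le(W^{m-j}x)^i\,QX_j^{-i}\le Q/W\qquad(1\le i\le k).
\]
Also $qD\mid b_0$, so \eqref{eq:top} and \eqref{eq:sizes} give $\|\alpha b_0\|\le|b_0|QN^{-1/2}\le Q/W$. Adding these bounds,
\[
\|\alpha h(r+W^mx)\|\le(k+1)Q/Q!\le1/4 .
\]
Hence $\Re S_m(\alpha)\ge0$ for all $m>j$. The terms with $m<j$ have total modulus at most $1$, and $|S_j(\alpha)|\le1$. Therefore $KT(\alpha)\ge-2$.
\end{proof}

\section{Sifted sets have little Fourier mass where $T$ is large}

For $A\subseteq\{1,\dots,N\}$ put $F(\alpha)=\sum_{a\in A}e(a\alpha)$. By Parseval's identity, $\int_\T|F|^2=|A|$.

\begin{lemma}\label{lem:sieve}
Let $N\ge2$, let $A$ be $t$-sifted, let $y\ge2$, and let $D\ge1$ be an integer with no prime factor exceeding $y$. Put
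\[
E_y=\{\alpha\in\T:\ \|qD\alpha\|\le yN^{-1/2}\text{ for some integer }1\le q\le y\}.
\]
Then, with an absolute implied constant,
\[
\int_{E_y}|F|^2\ll|A|\Big(\frac{\log y}{\log N}\Big)^t.
\]
\end{lemma}

\begin{proof}
Put $z=N^{1/10}$. If $y\ge z$, the bound follows from Parseval, so assume $y<z$. Call a positive integer \emph{rough} if all its prime factors exceed $y$. Let $\mathcal L$ be the set of squarefree rough $\ell\le z$. We compare the mass on $E_y$ with the mass on its translates by fractions with denominators in $\mathcal L$.

\emph{Step 1: the translates carry mass.} Let $y<p\le z$ be prime, and let $F_u$ be the part of the sum $F$ with $a\equiv u\pmod p$. At most $p-t$ of these parts are nonempty. By Cauchy--Schwarz and orthogonality,
\[
|F(\alpha)|^2\le(p-t)\sum_{u=0}^{p-1}|F_u(\alpha)|^2=\frac{p-t}{p}\sum_{v=0}^{p-1}|F(\alpha+v/p)|^2 .
\]
Equivalently, $\sum_{v=1}^{p-1}|F(\alpha+v/p)|^2\ge\frac t{p-t}|F(\alpha)|^2$ for every $\alpha$. Apply this to each prime factor of $\ell\in\mathcal L$ in turn. By the Chinese remainder theorem we obtain Montgomery's inequality
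\begin{equation}\label{eq:mont}
\sum_{\substack{v\bmod\ell\\(v,\ell)=1}}|F(\alpha+v/\ell)|^2\ge g(\ell)|F(\alpha)|^2,\qquad g(\ell)=\prod_{p\mid\ell}\frac t{p-t}.
\end{equation}

\emph{Step 2: the translates are disjoint.} Let $v/\ell\ne v'/\ell'$ in $\T$, with $\ell,\ell'\in\mathcal L$. Suppose that $\alpha+v/\ell=\alpha'+v'/\ell'$, where $\alpha,\alpha'\in E_y$ have associated integers $q,q'\le y$. Since $qq'D$ is coprime to $\ell\ell'$, the number $qq'D(v'/\ell'-v/\ell)$ is not an integer. Hence
\[
z^{-2}\le\frac1{\ell\ell'}\le\|qq'D(\alpha-\alpha')\|\le2y^2z^{-5},
\]
which contradicts $2\le y<z$. So the translates $E_y+v/\ell$ are pairwise disjoint. Integrating \eqref{eq:mont} over $E_y$ and summing over $\ell$ now gives
\begin{equation}\label{eq:G}
\Big(\sum_{\ell\in\mathcal L}g(\ell)\Big)\int_{E_y}|F|^2\le\int_\T|F|^2=|A|.
\end{equation}

\emph{Step 3: the total weight is large.} Let $\Omega(n)$ count the prime factors of $n$ with multiplicity. We have $t/(p-t)=\sum_{i\ge1}(t/p)^i$, and $n$ has at most $2^{\Omega(n)}$ divisors. Thus
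\[
\sum_{\ell\in\mathcal L}g(\ell)\ge\sum_{\substack{n\le z\\n\text{ rough}}}\frac{t^{\Omega(n)}}n\ge H^t,\qquad\text{where}\quad H=\sum_{\substack{n\le\sqrt z\\n\text{ rough}}}\frac1n .
\]
Every positive integer is a rough number times a product of primes $p\le y$. So by Mertens' estimate,
\begin{equation}\label{eq:H}
\frac{\log N}{20}\le\sum_{n\le\sqrt z}\frac1n\le H\prod_{p\le y}\Big(1-\frac1p\Big)^{-1}\ll H\log y .
\end{equation}
Together with \eqref{eq:G}, this proves the lemma.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $c=1/(2C+8)$ and $K=\lceil B\delta^{-2}\rceil$, where $B$ is a large constant depending only on $h$. Then $K\le2B(\log N)^{1/(C+4)}$, so Section \ref{sec:T} applies once $N_0$ is large. By orthogonality,
\begin{equation}\label{eq:count}
\int_\T|F|^2T=\frac1K\sum_{j=1}^K\frac1{X_j}\sum_{x=1}^{X_j}\#\{(a,a')\in A^2:a-a'=h(r+W^jx)\}\le\frac{kR(A)}{X_K}.
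\end{equation}
The inequality holds because these values of $h$ are nonzero by \eqref{eq:range}, and $h$ takes each value at most $k$ times.

Write $T=T_+-T_-$ with $T_\pm=\max(\pm T,0)$. For $|\alpha|\le1/(6N)$ we have $\Re F(\alpha)\ge|A|/2$. So Lemma \ref{lem:T}(a) gives
\[
\int_\T|F|^2T_+\ge\frac1{3N}\cdot\frac{|A|^2}4\cdot\frac12=\frac{|A|^2}{24N}.
\]

By Lemma \ref{lem:T}(c), $T_-\le2/K$. For $0<\tau\le2/K$, Lemma \ref{lem:T}(b) shows that $\{T_->\tau\}\subseteq E_y$ with $y=(2/\tau)^C$. Since $y\ge Q$, Lemma \ref{lem:sieve} applies, and
\[
\int_\T|F|^2T_-=\int_0^{2/K}\Big(\int_{\{T_->\tau\}}|F|^2\Big)d\tau
\ll_k\frac{|A|}{(\log N)^t}\int_0^{2/K}\Big(\log\frac2\tau\Big)^td\tau
\ll\frac{|A|^2}{\delta N\sqrt K}.
\]
The last step uses $(\log(2/\tau))^t\ll\tau^{-1/2}$ and $|A|\ge\delta N/(\log N)^t$.

The implied constants do not depend on $B$, and $\delta\sqrt K\ge\sqrt B$. So for large $B$ the negative part contributes at most $|A|^2/(48N)$. Then \eqref{eq:count} yields
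\[
R(A)\ge\frac{X_K|A|^2}{48kN}\ge\frac{N^{1/k-1}|A|^2}{96k\,W^{2K}},
\]
and $W^{2K}$ depends only on $h$ and $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:le}]
Let $A=\mathcal A\cap(\sqrt N,N]$. This set misses the class $0$ modulo every prime $p\le N^{1/10}$, so it is $1$-sifted. In the Chen case, for $a\in A$ every prime factor of $a+2$ exceeds $N^{3/22}>N^{1/10}$. Then $A$ also misses the class $-2$, so it is $2$-sifted. Take $t=1$ or $t=2$ accordingly.

By the lower bound of Chebyshev or of Chen, there is a fixed $\delta\in(0,1]$ such that $|A|\ge\delta N/(\log N)^t$ for infinitely many $N$. For all large such $N$, Theorem \ref{thm:main} gives
\[
R(A)\ge\kappa\delta^2\,\frac{N^{1+1/k}}{(\log N)^{2t}}>0.\qedhere
\]
\end{proof}

\subsection*{The wider definition of Chen primes}
The term is also used, for instance in the abstract of \cite{Le}, for all primes $p$ such that $p+2$ is a product of at most two primes of any size. Theorem \ref{thm:le} holds for this definition too.

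Indeed, we still have $|\mathcal A\cap(\sqrt N,N]|\gg N/(\log N)^2$ for infinitely many $N$. For each $a$ in this set, $a+2$ has at most one prime factor up to $z=N^{1/10}$. Cover $[2,z]$ by $O(\log\log N)$ intervals $[u,u^2)$ with $u\ge2$. By pigeonholing, there are one such interval $J$ and a subset $A$ with
\[
|A|\gg\frac{N}{(\log N)^2\log\log N}
\]
that misses $0$ and $-2$ modulo every odd prime $p\le z$ outside $J$.

Lemma \ref{lem:sieve} holds for this $A$ with $t=2$. To see this, require in its proof that rough numbers also have no prime factor in $J$, so that Step 1 is needed only for $p\notin J$. The only effect is an extra factor $\prod_{p\in J}(1-1/p)^{-1}\ll1$ in \eqref{eq:H}. The proof of Theorem \ref{thm:main} uses siftedness only through Lemma \ref{lem:sieve}, and it allows $\delta\asymp1/\log\log N$. Hence $R(A)>0$.

\begin{thebibliography}{99}

\bibitem{Adajar} C. F. E. Adajar, R. Agrawal, M. R. Choudhuri, C. Y. Chuah, S. Fan, S. Hegde, A. Lott, K. Nandakumar and N. R. Ponagandla, \emph{Extensions of the Furstenberg--S\'ark\"ozy theorem via the arithmetic level-$d$ inequality}, arXiv:2605.16216.

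\bibitem{Arala} N. Arala, \emph{A maximal extension of the Bloom--Maynard bound for sets without square differences}, Funct. Approx. Comment. Math. 71 (2024), 271--296.

\bibitem{FLMMR} S. Fan, A. Lott, \'A. Magyar, M. Matolcsi and I. Z. Ruzsa, \emph{On the van der Corput property for cubes}, arXiv:2611.05267.

\bibitem{GS} B. Green and M. Sawhney, \emph{New bounds for the Furstenberg--S\'ark\"ozy theorem}, arXiv:2411.17448.

\bibitem{GTchen} B. Green and T. Tao, \emph{Restriction theory of the Selberg sieve, with applications}, J. Th\'eor. Nombres Bordeaux 18 (2006), 147--182.

\bibitem{GTnil} B. Green and T. Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. 175 (2012), 465--540; arXiv:0709.3562.

\bibitem{Helf} H. A. Helfgott, \emph{The ternary Goldbach conjecture is true}, arXiv:1312.7748.

\bibitem{KMF} T. Kamae and M. Mend\`es France, \emph{Van der Corput's difference theorem}, Israel J. Math. 31 (1978), 335--342.

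\bibitem{Le} T. H. L\^e, \emph{Intersective polynomials and the primes}, J. Number Theory 130 (2010), 1705--1717; arXiv:0910.1880.

\bibitem{Lucier} J. Lucier, \emph{Intersective sets given by a polynomial}, Acta Arith. 123 (2006), 57--95.

\bibitem{LM} N. Lyall and \'A. Magyar, \emph{Optimal polynomial recurrence}, Canad. J. Math. 65 (2013), 171--194.

\bibitem{MS} K. Matom\"aki and X. Shao, \emph{Discorrelation between primes in short intervals and polynomial phases}, Int. Math. Res. Not. (2021); arXiv:1902.04708.

\bibitem{Mont} H. L. Montgomery, \emph{A note on the large sieve}, J. London Math. Soc. 43 (1968), 93--98.

\bibitem{NS} M. Nin\v{c}evi\'c and S. Slijep\v{c}evi\'c, \emph{Positive exponential sums and odd polynomials}, arXiv:1301.3655.

\bibitem{OAI} OpenAI, \emph{A power saving for intersective polynomial differences with an exponent depending only on the degree}, preprint, October 2026, \texttt{github.com/openai/math}.

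\bibitem{RR} O. Ramar\'e and I. Z. Ruzsa, \emph{Additive properties of dense subsets of sifted sequences}, J. Th\'eor. Nombres Bordeaux 13 (2001), 559--581.

\bibitem{Rice} A. Rice, \emph{A maximal extension of the best-known bounds for the Furstenberg--S\'ark\"ozy theorem}, Acta Arith. 187 (2019), 1--41.

\end{thebibliography}

\end{document}
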